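\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assume}[thm]{Assumptions}
\let\eps=\varepsilon
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}\def\T{\mathbb T}
\def\E{\operatorname{\mathbb E}}
\def\tr{\operatorname{tr}}\def\Tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}\def\Sym{\operatorname{Sym}}
\def\One{\mathbf 1}\def\trans{^{\mathsf T}}
\def\norm#1{\lVert#1\rVert}
\def\dist#1{\lvert#1\rvert_{\T}}

\begin{document}
\title{Kostka numbers and plethysm coefficients in large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lambda$ be a partition with at most $n$ parts and a non-degenerate
shape, and let $\mu$ be a content not too far from constant. We determine
the Kostka number $K_{\lambda\mu}$ with relative error $O(n^{-p})$ for any
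fixed~$p$. The width of the diagram can be as small as any power of $n$ and
has no upper limit. Nothing is assumed about the gaps between the parts, so
rectangles are included. We deduce a closed formula for the dimension of the
zero weight space of a representation of $SL_n$, and an asymptotic formula
for the coefficient of $s_\lambda$ in the plethysm $s_\alpha[h_m]$, for
every partition $\alpha$ of~$n$. The proof combines Fourier inversion and
cumulant expansion with a new bound on skew Schur polynomials at complex
arguments.
\end{abstract}

\section{Introduction}

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$ be a partition and let
$\mu\in\Z^n$. The \emph{Kostka number} $K_{\lambda\mu}$ is the number of
semistandard tableaux of shape $\lambda$ and content $\mu$. It is the
coefficient of $x^\mu$ in the Schur polynomial $s_\lambda(x_1,\dots,x_n)$,
and the multiplicity of the weight $\mu$ in the irreducible representation
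$V_\lambda$ of $GL_n(\C)$.

For fixed $n$, the asymptotic behaviour of $K_{\lambda\mu}$ was described by
Heckman~\cite{Heckman}. Much less is known when $n$ grows. If $\lambda$ is
the staircase, then $s_\lambda=\prod_{j<k}(x_j+x_k)$ and $K_{\lambda\mu}$
counts tournaments with given scores. McKay~\cite{McKay} used this product to
find the asymptotic number of regular tournaments. For general shapes, Gorin
and Panova~\cite{GP} estimated $s_\lambda$ when a bounded number of variables
differ from~1. Belinschi, Guionnet and Huang~\cite{BGH} proved a large
deviation principle, which concerns $\log K_{\lambda\mu}$ to within $o(n^2)$.
Narayanan and Srivastava~\cite{NS} approximated the volumes of the associated
polytopes, and Leake and Zhang~\cite{LZ} studied bounds and algorithms based
on the capacity $\inf_{x>0}s_\lambda(x)x^{-\mu}$.

We know of no asymptotic formula for general shapes in growing rank, even
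for constant $\mu$, where $K_{\lambda\mu}$ is the dimension of the zero
weight space. For plethysm coefficients there are asymptotic results with
the outer degree fixed~\cite{KM,Kuppel}, but Panova's survey~\cite{Panova}
notes the absence of results when all the partitions grow.

We give formulas for both problems, to arbitrary polynomial precision. They
allow any non-degenerate shape, however irregular, and any width that is at
least a power of~$n$. The content may deviate from constant by far more than
a random weight does. Deviations of the same order as the width are not
covered.

\subsection{Statement of the main results}

Define
\[
 L:=\lambda_1-\lambda_n,\qquad D:=\frac{Ln}{L+n}=\Theta(\min\{L,n\}).
\]

\begin{assume}\label{ass}
For constants $\delta\in(0,\frac14)$ and $\eps\in(0,\frac12)$:
\begin{itemize}
\item[(a)] $L\ge n^\delta$;
\item[(b)] $\lambda_j-\lambda_{n+1-j}\ge\delta L$ for $j=\lceil\delta n\rceil$;
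\item[(c)] $\sum_j\mu_j=|\lambda|$, and
 $\bigl|\mu_j-|\lambda|/n\bigr|\le LD^{-\eps}$ for all $j\in[n]$.
\end{itemize}
\end{assume}

Our precision target is $O(n^{-p})$ for a constant $p\ge1$. We assume that
$n$ is sufficiently large. Implicit constants depend only on $\delta,\eps,p$
and on other parameters described as fixed. In particular they do not depend
on $L$.

Let $\Delta_t$ be the $t$-th cumulant of the uniform distribution on
$\{\lambda_j+n-j:j\in[n]\}$, minus that of the uniform distribution on
$\{0,\dots,n-1\}$. Define $\sigma>0$ by
\[
 \sigma^2:=\frac{n\Delta_2}{n^2-1}.
\]
A coordinate of a random weight of $V_\lambda$ has standard deviation
asymptotic to $\sigma$, and we will see that $\sigma=\Theta(LD^{-1/2})$.

We will also see that there is a positive vector $x$, unique up to scaling,
such that the random vector $W$ with
\[
 \Pr(W=w)=K_{\lambda w}\,x^w/s_\lambda(x)
\]
has mean $\mu$. It minimises $s_\lambda(x)x^{-\mu}$. For constant $\mu$ we
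can take $x=\One=(1,\dots,1)$. We write $\kappa_r$ for the $r$-th cumulant.

\begin{thm}\label{main}
Adopt Assumptions~\ref{ass}. Put $\ell:=\lceil3(p+1)/(\delta\eps)\rceil$ and
\[
 R(y):=\frac12\sum_jy_j^2-\frac1{2n}\Bigl(\sum_jy_j\Bigr)^2
   +\sum_{t=2}^{\ell}\frac{i^t}{t!}\,\kappa_t(y\cdot W/\sigma).
\]
If $Y$ is a standard Gaussian vector in $\R^n$, then
\[
 K_{\lambda\mu}=\frac{s_\lambda(x)}{x^\mu}\,
 \frac{\sqrt n}{(2\pi\sigma^2)^{(n-1)/2}}
 \exp\biggl(\sum_{r=1}^{\ell}\frac{\kappa_r(R(Y))}{r!}+O(n^{-p})\biggr).
\]
\end{thm}

The first terms have a simple closed form.

\begin{thm}\label{closed}
Adopt Assumptions~\ref{ass}. Let $\varSigma$ be the covariance matrix of
$(W_1,\dots,W_{n-1})$, and put
\[
 \Xi:=\frac{\Delta_4}{4\Delta_2^2}-\frac{\Delta_3^2}{3\Delta_2^3}.
\]
Then
\[
 K_{\lambda\mu}=\frac{s_\lambda(x)}{x^\mu\sqrt{\det(2\pi\varSigma)}}\,
   \exp\bigl(\Xi+O(nD^{-1-\eps})\bigr).
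\]
For the constant content $\mu=(m^n)$,
\[
 K_{\lambda\mu}=\dim V_\lambda\;\frac{\sqrt n}{(2\pi\sigma^2)^{(n-1)/2}}\,
   \exp\bigl(\Xi+O(nD^{-2})\bigr).
\]
\end{thm}

The last formula is asymptotic whenever $L/\sqrt n\to\infty$. For the
staircase, $\sigma^2=n/4$ and $\Xi=-\frac12+O(n^{-2})$. For odd $n$ we
recover McKay's count $(2^{n+1}/\pi n)^{(n-1)/2}n^{1/2}e^{-1/2}(1+o(1))$.

Our application is to plethysm. Let $f^\alpha$ be the number of standard
tableaux of shape $\alpha$.

\begin{thm}\label{pleth}
Let $\lambda\vdash mn$ have at most $n$ parts and satisfy
Assumptions~\ref{ass}(a,b). Then, uniformly over all $\alpha\vdash n$,
\[
 \langle s_\alpha[h_m],s_\lambda\rangle
 =\bigl(1+O(n^{-p})\bigr)\frac{f^\alpha}{n!}\,K_{\lambda,(m^n)}.
\]
\end{thm}

Together with Theorem~\ref{main} or~\ref{closed}, this is an asymptotic
formula for these coefficients. For example, take $\alpha=(n)$ and let
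$\lambda$ be a rectangle with $k$ rows. We obtain the number of linearly
independent $SL_k$-invariants of degree $n$ of forms of degree $m$ in $k$
variables, provided that $k\mid mn$, $m\ge n^\delta$ and
$2\delta n\le k\le(1-2\delta)n$.

\subsection{Outline of the method}

We write $K_{\lambda\mu}$ as a Cauchy integral over the torus through $x$, as
in~\cite{McKay,BH}. The lack of a product formula for $s_\lambda$ creates two
tasks. Section~\ref{s:near} shows that near the identity $\log s_\lambda$
behaves like a sum of weakly interacting terms, so that Isaev's cumulant
bound~\cite{Isaev} applies. Section~\ref{s:away} shows that the integrand is
small if one angle is far from a bounded number of the others.

If $D=o(n)$, the integral of the absolute value can be much larger than the
integral itself. Isaev and McKay~\cite{IM} overcame this difficulty for graph
factors by fixing the outlying variables, integrating over the rest with
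cancellation, and comparing cumulants. We use their idea in
Section~\ref{s:proof}. Our integrand is also invariant under a common
rotation of all the variables, so we first have to choose a centre without
losing analyticity. Sections~\ref{s:closed} and~\ref{s:pleth} prove
Theorems~\ref{closed} and~\ref{pleth}.

Adding a constant to all entries of $\lambda$ and $\mu$ does not change
$K_{\lambda\mu}$, so we assume that $\lambda_n=0$. Note that
$\frac12n^\delta\le D<n$. We use the three radii
\[
 \rho_0:=(\log n)^{3/4},\qquad \rho_1:=D^{1/2-\eps/2},\qquad
 \rho_2:=D^{1/2-\eps/4}.
\]
Thus $e^{O(\rho_0)}=n^{o(1)}$, while $e^{-c\rho_0^2}$ is smaller than any
power of $n$ for fixed $c>0$.

\section{Cumulants}\label{s:cum}

For a homogeneous polynomial
$P=\sum a_{j_1\dots j_t}y_{j_1}\cdots y_{j_t}$ with symmetric coefficients,
define
\[
 \norm P:=\max_{j_1}\sum_{j_2,\dots,j_t}|a_{j_1\dots j_t}|,\qquad
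 |P|_1:=\sum_{j_1,\dots,j_t}|a_{j_1\dots j_t}|\le n\norm P .
\]

\begin{lemma}\label{wick}
Let $P_1,\dots,P_r$ be homogeneous of positive degree, with $r$ and the
degrees bounded. The joint cumulant $\kappa(P_1(Y),\dots,P_r(Y))$ is zero if
the total degree is odd, and is always
$O\bigl(|P_1|_1\norm{P_2}\cdots\norm{P_r}\bigr)$.
\end{lemma}
\begin{proof}
By Wick's formula for cumulants (see \cite[Thm.~2.2]{IM}), we must sum over
those pairings of the index positions which connect all $r$ factors. Each
pairing contributes the sum of the products of coefficients in which paired
indices are equal. Take absolute values, keep only the equalities along a
spanning tree rooted at $P_1$, and sum from the leaves towards the root.
\end{proof}

If $g$ is analytic and $g(0)=0$, let $g_t$ be its homogeneous part of degree
$t$, and define
\[
 \Phi(g):=\sum_{r=1}^{\ell}\frac1{r!}\,
 \kappa_r\bigl(g_1(Y)+\dots+g_\ell(Y)\bigr).
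\]

\begin{lemma}\label{compare}
Suppose that $\norm{g_1}=O(\rho_0D^{-1/2})$ and $\norm{g_t}=O(D^{1-t/2})$ for
$2\le t\le\ell$, and that $\tilde g$ satisfies the same bounds. If
$|g_t-\tilde g_t|_1=O(bD^{1-t/2})$ for $1\le t\le\ell$, then
$\Phi(g)-\Phi(\tilde g)=O(b\rho_0)$.
\end{lemma}
\begin{proof}
By multilinearity, the difference is a bounded combination of joint cumulants
whose first argument is some $g_t-\tilde g_t$. If $t\ge2$, Lemma~\ref{wick}
gives $O(b)$. If $t=1$, a nonzero term has another argument of odd degree,
and its norm is $O(\rho_0D^{-1/2})$.
\end{proof}

\subsection{Integrating in a cube}

Write $\partial_V=\prod_{j\in V}\partial_j$. The following combines Theorem~1.2
and Lemma~2.1 of~\cite{Isaev}.

\begin{thm}[Isaev]\label{isaev}
Let $X$ have $n$ independent components with values in $[-\rho,\rho]$, and let
$g$ be complex-valued and analytic on $[-\rho,\rho]^n$. Put
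$S_t:=(2\rho)^t\max_j\sum_{V\ni j,\,|V|=t}\sup|\partial_Vg|$. If
\[
 \sum_{t=u}^ne^{3at/2}\,2^u\binom{t-1}{u-1}S_t\le a\le\frac1{100}
 \qquad(1\le u\le\ell),
\]
then $\E e^{g(X)}=(1+\eta)^n\exp\bigl(\sum_{r\le\ell}\kappa_r(g(X))/r!\bigr)$,
where $|\eta|\le e^{(100a)^{\ell+1}}-1$.
\end{thm}

\begin{lemma}\label{cube}
Let $n'\le n$ and let $g$ be analytic on $[-\rho_0,\rho_0]^{n'}$, with
$g(0)=0$. Suppose that, on this cube,
\begin{itemize}
\item[(i)] $\max_{j_1}\sum_{j_2,\dots,j_t}
 \sup|\partial_{j_1}\cdots\partial_{j_t}g|
 =O(\min\{D^{-\eps/2},D^{1-t/2}\})$ for each fixed $t\ge1$;
\item[(ii)] $\sum_{|V|=t}\sup|\partial_Vg|\le n^3D^{-t/4}$ for all $t\ge3$.
\end{itemize}
Then
\[
 \int_{[-\rho_0,\rho_0]^{n'}}e^{-|y|^2/2+g(y)}\,dy
 =(2\pi)^{n'/2}\exp\bigl(\Phi(g)+O(n^{-p})\bigr).
\]
\end{lemma}
\begin{proof}
Let $X$ be the standard Gaussian conditioned on the cube. By~(ii),
$S_t\le D^{-t/8}$ for all $t$ beyond some constant, and (i) bounds the other
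$S_t$. Hence Theorem~\ref{isaev} applies with $a=D^{-\eps/3}$, and its
relative error is $O(na^{\ell+1})=O(n^{-p})$.

Cumulants are polynomials in moments, and $g=O(n)$ on the cube. The Taylor
polynomial of $g$ of degree $s$ has error $O(nD^{(1-s)/2}\rho_0^{s+1})$
there. So, for a large constant $s$, we may replace $g$ by this polynomial in
the cumulants, with error $O(n^{-p})$. We may then replace $X$ by $Y$, since
the probability that $Y$ leaves the cube is smaller than any power of $n$.
Finally, by Lemma~\ref{wick}, the terms involving some $g_t$ with $t>\ell$
contribute $O(nD^{(1-\ell)/2})=O(n^{-p})$.
\end{proof}

\section{Schur polynomials near the identity}\label{s:near}

Write $\tr=n^{-1}\Tr$. For $n\times n$ complex matrices $A,Z$, the
Harish-Chandra--Itzykson--Zuber integral is
\[
 H(A,Z):=\int_{U(n)}\exp\bigl(n^2\tr(ZUAU^{-1})\bigr)\,dU .
\]
Its expansion for small complex $Z$ has been studied by Novak~\cite{Novak}.
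We need only the following weak form, for which we include a proof. It uses
L\"uscher's trivializing flow~\cite{Luscher} with a complex vector field.
Compare also~\cite{GN}.

\begin{lemma}\label{hciz}
For each $k\ge1$ there is a polynomial $c_k(A,Z)$ in the traces $\tr A^j$ and
$\tr Z^j$, homogeneous of degree $k$ in each matrix, with the following
properties. Its coefficients tend to limits as $n\to\infty$, with error
$O(n^{-2})$. If $K$ is fixed, the operator norms satisfy $\norm A\le1$ and
$\norm Z\le\zeta$, and $n^2\zeta^{K+1}=o(1)$, then
\[
 H(A,Z)=\exp\Bigl(n^2\sum_{k\le K}c_k(A,Z)+O(n^2\zeta^{K+1})\Bigr).
\]
\end{lemma}
\begin{proof}
Put $M=UAU^{-1}$. Let $\mathcal P_k$ be the formal span of products of traces
$\tr w$, where the $w$ are nonempty cyclic words in $Z,M$ and each letter
occurs $k$ times in total. For such a product, let $q$ be the number of
maximal runs of $M$ in those words that contain both letters. Products with
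$q=0$ do not depend on $U$, and we call their linear combinations
\emph{pure}.

Let $(X_a)$ be an orthonormal basis of the skew-Hermitian matrices, so that
\[
 \sum_aX_aBX_a=-\Tr(B)I,\qquad\sum_a\Tr(X_aB)X_a=-B .
\]
Let $\mathcal D_a$ be differentiation along $U\mapsto e^{tX_a}U$. It replaces
a run $M^j$ by $X_aM^j-M^jX_a$. Define
\[
 \mathcal L:=n^{-1}\sum_a\mathcal D_a^2,\qquad
 \Gamma(f,g):=n\sum_a\mathcal D_af\,\mathcal D_ag .
\]
By the two identities, $\Gamma$ maps $\mathcal P_k\times\mathcal P_{k'}$ to
$\mathcal P_{k+k'}$ with coefficients independent of $n$. They also give
$\mathcal L=-2q+\mathcal S+n^{-2}\mathcal J$ on $\mathcal P_k$. The three
terms arise when the two copies of $X_a$ are inserted at the same position,
at different positions in one trace, or in different traces. The operators
$\mathcal S,\mathcal J$ are independent of $n$ and vanish on pure elements,
and $\mathcal S$ increases the number of traces. Modulo pure elements,
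$-2q+\mathcal S$ is therefore triangular and invertible, and $\mathcal L$ has
a bounded inverse.

Put $V=\tr(ZM)$. We can now solve successively
\[
 \mathcal L\Psi_1=V-c_1,\qquad
 \mathcal L\Psi_k=-\Gamma(\Psi_{k-1},V)-kc_k\quad(k\ge2),
\]
with $\Psi_k,c_k\in\mathcal P_k$ and $c_k$ pure. All coefficients converge
with error $O(n^{-2})$.

Let $\Psi=\sum_{k\le K}t^{k-1}\Psi_k$, and let $U\mapsto U_t$ be the flow on
$GL_n(\C)$ of the holomorphic vector field
$-n\sum_a(\mathcal D_a\Psi)\mathcal D_a$. It has the form $\dot U=\xi U$,
where $\xi$ is a bounded combination of words multiplied by traces. Hence
$\norm\xi=O(\zeta)$ while $\norm U,\norm{U^{-1}}\le2$. Starting near $U(n)$,
the flow stays in that region for $0\le t\le1$.

Let $J_t$ be the Jacobian of the flow with respect to the invariant
holomorphic volume form. The vector field has divergence $-n^2\mathcal L\Psi$,
so
\begin{align*}
 \frac d{dt}\bigl(tn^2V(U_t)+\log J_t\bigr)
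 &=n^2\bigl(V-t\Gamma(\Psi,V)-\mathcal L\Psi\bigr)\\
 &=n^2\sum_{k\le K}kt^{k-1}c_k-n^2t^K\Gamma(\Psi_K,V).
\end{align*}
The last term is $O(n^2\zeta^{K+1})$. By Stokes' theorem,
$H(A,Z)=\int_{U(n)}e^{n^2V(U_1)}J_1\,dU$, and the lemma follows.
\end{proof}

Because of cancellation, even a very small error term in an integrand cannot
simply be discarded. The next lemma controls its derivatives of all orders.

\begin{lemma}\label{symm}
Let $g$ be symmetric and holomorphic on the unit polydisc in $\C^n$, with
$|g|\le1$. Then, for all $t$,
\[
 \sum_{|V|=t}\ \sup_{\norm u_\infty\le1/64}|\partial_Vg(u)|\le4\cdot64^t .
\]
\end{lemma}
\begin{proof}
Given $q_1,\dots,q_n$ with $|q_j|\le16^{-j}$, let $P(w)$ be the Taylor
polynomial of degree $n$ of $Q(w)=\exp(-n\sum_jq_jw^j/j)$. We have
$|Q|\le2^n$ for $|w|\le8$. Hence $|Q-P|\le4^{-n}<(15/16)^n\le|Q|$ for
$|w|\le1$. Thus $P=\prod_k(1-u_kw)$ with all $|u_k|<1$, and
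$q_j=q_j(u):=n^{-1}\sum_ku_k^j$ for $j\le n$.

So $g$, as a holomorphic function of $q_1,\dots,q_n$, is bounded by~1 on the
polydisc $|q_j|\le16^{-j}$. By Cauchy's estimates, its Taylor series in $u$
is majorised by $G(u)=\prod_j(1-16^jq_j(u))^{-1}$. Since $G$ has nonnegative
coefficients,
$64^{-t}\sum_{|V|=t}\partial_VG(\One/64)\le G(\One/32)<4$.
\end{proof}

Put $\Lambda:=L+n$. Summing over pairs of parts and using
Assumption~\ref{ass}(b), we find that
\[
 \Delta_2=n^{-2}\sum_{j<k}(\lambda_j-\lambda_k)
 \bigl(\lambda_j-\lambda_k+2(k-j)\bigr)=\Theta(L\Lambda).
\]
Consequently $L/\sigma=\Theta(D^{1/2})$, $\Lambda/(\sigma n)=\Theta(D^{-1/2})$
and $\sigma=\Omega(D^{1/2})$.

A \emph{$b$-descendant} of $\lambda$ is a partition
$\nu=(\nu_1,\dots,\nu_{n-b})$ with $\lambda_j\ge\nu_j\ge\lambda_{j+b}$ for all
$j$. These are the partitions that occur when $b$ variables are branched off
from $s_\lambda$. Index the remaining variables by a set $S\subseteq[n]$, and
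put
\[
 \varphi_\nu(z):=s_\nu\bigl((e^{z_j/\sigma})_{j\in S}\bigr),\qquad
 f_\nu:=\log\varphi_\nu .
\]
Here $\sigma$ always belongs to $\lambda$. We omit the subscript when
$\nu=\lambda$.

\begin{lemma}\label{derivs}
Let $\nu$ be a $b$-descendant, where $0\le b\le n/2$. Then $f_\nu$ is
holomorphic for $\norm z_\infty\le\rho_2$. Let $t\ge1$ be fixed, and let
$\partial=\partial_{j_1}\cdots\partial_{j_t}$, where $j_1,\dots,j_t\in S$ take
$d$ distinct values. For $z\in\C^n$ with $\norm z_\infty\le\rho_2$,
\begin{itemize}
\item[(a)] $\partial f_\nu(z_S)=O(D^{1-t/2}n^{1-d})$;
\item[(b)] $\partial f_\nu(z_S)-\partial f(z)=O(bD^{1-t/2}n^{-d})$.
\end{itemize}
Moreover, for all $t\ge1$,
\begin{itemize}
\item[(c)] $\sum_{|V|=t}\sup_{\norm z_\infty\le\rho_2/64}|\partial_Vf_\nu|
 \le n^3D^{-t/4}$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $n'=n-b$ and
\[
 A_\nu=\diag(\nu_j+n'-j)/\Lambda,\quad A_0=\diag(n'-j)/\Lambda,\quad
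 Z=\frac{\Lambda}{\sigma n'}\diag(z_S).
\]
The determinantal formula for $H$ \cite{IZ} and Weyl's character formula give
$\varphi_\nu(z)/\varphi_\nu(0)=H(A_\nu,Z)/H(A_0,Z)$. For
$\norm z_\infty\le2\rho_2$ we have $\norm Z=O(D^{-\eps/4})$. So, by
Lemma~\ref{hciz},
\begin{equation}\label{fexp}
 f_\nu(z)-f_\nu(0)=n'^2\sum_{k\le K}\bigl(c_k(A_\nu,Z)-c_k(A_0,Z)\bigr)
\end{equation}
up to an error which is smaller than any given power of $n$ if $K$ is large.
By Cauchy's estimates, the same holds for the error in each fixed derivative
when $\norm z_\infty\le\rho_2$.

The right side of \eqref{fexp} is $n'^2$ times a linear combination of the
differences $e_j=\tr A_\nu^j-\tr A_0^j=O(L/\Lambda)=O(D/n)$. The coefficients
are bounded polynomials in traces of powers of $A_\nu$, $A_0$ and $Z$. Each
differentiation contributes a factor $O(D^{-1/2})$, and each distinct index a
factor $O(1/n)$. This proves~(a).

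For (b), note that
$\sum_{j\le n'}(\lambda_j-\nu_j)\le\sum_{j\le n'}(\lambda_j-\lambda_{j+b})\le bL$.
The function $\bigl((u+v)^j-v^j\bigr)/\Lambda^j$ on $[0,L]\times[0,n]$ is
$O(L/\Lambda)$, and its partial derivatives are $O(1/\Lambda)$ in $u$ and
$O(L/\Lambda^2)$ in $v$. Hence passing from $\lambda$ to $\nu$ changes $e_j$ by
$O(b/n)\,D/n$. It changes the other traces and coefficients by $O(b/n)$, and
the powers of $n$ by a factor $1+O(b/n)$. This proves~(b).

Finally $f_\nu-f_\nu(0)=O(n^2)$ and $\rho_2\ge D^{3/8}$, so (c) follows from
Lemma~\ref{symm}.
\end{proof}

For traceless $A,Z$, the mean square of $\Tr(ZUAU^{-1})$ is
$\Tr A^2\Tr Z^2/(n^2-1)$. By the choice of $\sigma$, the Hessian of $f$ at~0
is therefore $I-n^{-1}\One\One\trans$. By Lemma~\ref{derivs}(a) with $t=3$,
for real $\beta$ with $\norm\beta_\infty=O(D^{1/2-\eps})$,
\begin{equation}\label{hess}
 \nabla^2f(\beta)=I-n^{-1}\One\One\trans+E,\qquad
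 E_{jj}=O(D^{-\eps}),\quad E_{jk}=O(D^{-\eps}/n)\ \ (j\ne k).
\end{equation}
Consider the map $\beta\mapsto\beta-\nabla f(\beta)+\mu/\sigma$ on vectors
with sum zero and $\norm\beta_\infty\le2LD^{-\eps}/\sigma$. By \eqref{hess}
and Assumption~\ref{ass}(c), it is a contraction of this set in the maximum
norm. From now on $\beta$ is its fixed point and $E=E(\beta)$. Then
$x_j=e^{\beta_j/\sigma}$ is the vector in Theorem~\ref{main}. It is unique up
to scaling by convexity. We put
\[
 \omega:=1+\norm\beta_\infty=O(D^{1/2-\eps}).
\]

The polynomial $R$ is the Taylor polynomial of degree $\ell$ of
\begin{equation}\label{gmain}
 f(\beta+iy)-f(\beta)-i\mu\cdot y/\sigma
 -\tfrac1{2n}(\One\cdot y)^2+\tfrac12|y|^2 .
\end{equation}
Thus $R_1=0$, $R_2=-\frac12y\trans Ey$, and $\norm{R_t}=O(D^{1-t/2})$ for
$t\ge3$. The terms of $\Phi(R)$ involving only $R_2$ are the first $\ell$
terms of the series for $-\frac12\log\det(I+E)$. Applying Lemma~\ref{wick} to
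the other terms gives
\begin{align}
 \Phi(R)&=-\tfrac12\log\det(I+E)+\E R_4(Y)+\tfrac12\kappa_2(R_3(Y))
   +O(nD^{-1-\eps})\label{Phi1}\\
 &=-\tfrac12\log\det(I+E)+O(n/D).\label{Phi2}
\end{align}
If $\beta=0$, then $E=0$ and the error in \eqref{Phi1} is $O(nD^{-2})$.

\section{Schur polynomials away from the identity}\label{s:away}

Let $\T=\R/2\pi\sigma\Z$, and write $\dist\cdot$ for the distance to~0 in
$\T$. By Lemma~\ref{derivs}(b) and \eqref{hess}, there is a constant
$c_0\in(0,\delta/4)$ with the following property. If $\nu$ is a
$b$-descendant with $b\le c_0n$, then
\begin{equation}\label{pairvar}
 1\le(\partial_j-\partial_k)^2f_\nu\le3\qquad(j\ne k)
\end{equation}
at all real points of maximum norm $O(\omega)$.

We will use the discrete Pr\'ekopa--Leindler inequality of Klartag and
Lehec~\cite{KL}, in its $N$-dimensional form~\cite{HKS}. It states that if
$u_1,u_2,u_3\colon\Z^N\to[0,\infty)$ satisfy
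\begin{equation}\label{PL}
 u_1(v)u_2(w)\le u_3\bigl(\lfloor\tfrac{v+w}2\rfloor\bigr)
 u_3\bigl(\lceil\tfrac{v+w}2\rceil\bigr)\quad\text{for all }v,w,
\end{equation}
with rounding in each coordinate, then
$\sum u_1\sum u_2\le(\sum u_3)^2$. Rounded midpoints also underlie the
log-concavity theorem for skew Schur functions in~\cite{LPP}.

\begin{lemma}\label{block}
Let $\nu$ be a $b$-descendant with variables $S$, where $b\le c_0n$. Let
$B\subseteq S$ have fixed size $k$, and let $z=(\beta+i\theta)_B$ with
$\theta$ real. Then
\[
 \sum_{\nu'}\bigl|s_{\nu/\nu'}(e^{z/\sigma})\bigr|\,
 \varphi_{\nu'}(\beta_{S\setminus B})
 =O(1)\,\varphi_\nu(\beta_S)\prod_{\{j,j'\}\subseteq B}
 \min\Bigl\{1,\frac{\omega}{\dist{\theta_j-\theta_{j'}}}\Bigr\}.
\]
\end{lemma}
\begin{proof}
Identify $B$ with $[k]$, and let $\alpha$ range over partitions with at most
$k$ parts. Put $M(\alpha):=s_{\nu/\alpha}(e^{\beta_{S\setminus B}/\sigma})$.
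Since Littlewood--Richardson coefficients are nonnegative and symmetric in
their two lower partitions, the left side is at most
$\sum_\alpha M(\alpha)|s_\alpha(e^{z/\sigma})|$. For $\gamma\in\R^k$, define
\[
 \mathcal Z(\gamma):=\sum_\alpha M(\alpha)s_\alpha(e^{\gamma/\sigma})
 =\varphi_\nu(\gamma,\beta_{S\setminus B}).
\]

Let $T$ be a large constant. We first show that if
$\norm\gamma_\infty=O(\omega)$ and $\gamma_j-\gamma_{j+1}\ge T$ for all $j<k$,
then
\begin{equation}\label{verma}
 \sum_\alpha M(\alpha)e^{\gamma\cdot\alpha/\sigma}\le16\,\Pi\,\mathcal Z(\gamma),
 \qquad\text{where }\
 \Pi:=\prod_{j<j'}\bigl(1-e^{-(\gamma_j-\gamma_{j'})/\sigma}\bigr).
\end{equation}

Choose $\alpha$ with probability
$M(\alpha)s_\alpha(e^{\gamma/\sigma})/\mathcal Z(\gamma)$. Then choose a
Gelfand--Tsetlin pattern with top row $\alpha$, with probability proportional
to $e^{\gamma\cdot w/\sigma}$, where $w$ is its weight. The mean of
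$(w_j-w_{j+1})/\sigma$ is $(\partial_j-\partial_{j+1})\log\mathcal Z$. This
vanishes when $\gamma_j=\gamma_{j+1}$, by symmetry. So \eqref{pairvar} shows
that the mean is at least $T/2$, and that the variance is at most~3. By
Chebyshev's inequality, with probability at least $\frac34$ we have
$w_j-w_{j+1}\ge3\sigma$ for all $j<k$.

Given $\alpha$, the pattern has probability proportional to $e^{-\mathcal E}$,
where
\[
 \mathcal E=\sum_{j<k}(\gamma_j-\gamma_{j+1})h_j/\sigma,\qquad
 h_j=\sum_{j'\le j}(\alpha_{j'}-w_{j'}).
\]
Here $h_j$ is the total amount by which row $j$ falls short of the entrywise
largest pattern. Averaging a pattern with the largest one and rounding up
gives a pattern with at most half the value of $\mathcal E$, and this map is
at most $2^{k^2}$-to-one. Hence the conditional mean of $e^{\mathcal E/2}$ is
at most $2^{k^2}$. So with probability at least $\frac34$ we have
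$\mathcal E\le T$, which implies $\sum_jh_j\le\sigma$ and
$|\alpha_j-w_j|\le\sigma$ for all $j$.

Let $\mathcal A_s$ be the set of $\alpha$ with $\alpha_j-\alpha_{j+1}\ge s$
for all $j<k$. We have shown that
$\Pr(\alpha\in\mathcal A_\sigma)\ge\frac12$. Put
$G(s):=\sum_{\alpha\in\mathcal A_s}M(\alpha)e^{\gamma\cdot\alpha/\sigma}$. For
$\alpha\in\mathcal A_{\sigma/4}$, Weyl's formula gives
\[
 \Pi\,s_\alpha(e^{\gamma/\sigma})=e^{\gamma\cdot\alpha/\sigma}(1+\eta),\qquad
 |\eta|\le k!\,e^{-T/4}\le\tfrac12 .
\]
Hence $G(\sigma/4)\le2\Pi\mathcal Z(\gamma)$ and
$G(\sigma)\ge\frac14\Pi\mathcal Z(\gamma)$.

Now $G(s)$ is the sum of the exponential of a linear function over the
interlacing integer arrays with top row $\nu$ and bottom row in
$\mathcal A_s$. The rounded midpoints of two arrays with bottom rows in
$\mathcal A_0$ and $\mathcal A_\sigma$ are interlacing arrays with bottom rows
in $\mathcal A_{\sigma/4}$, and the two midpoints have the same sum as the two
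arrays. So \eqref{PL} holds, and $G(0)G(\sigma)\le G(\sigma/4)^2$. This
proves~\eqref{verma}.

Next choose $\xi=(s,2s,\dots,ks)$, with $s=O(1)$, such that each of
$\beta_B+\xi$ and $\beta_B-\xi$ has entries at mutual distances at least $T$.
This is possible because only a set of $s$ of bounded measure is excluded.
Put $v=\nabla\log\mathcal Z(\beta_B)$. The function
\[
 U(t):=\sum_\alpha M(\alpha)\,
 \bigl|s_\alpha(e^{(z+t\xi)/\sigma})\,e^{t^2-t\,v\cdot\xi}\bigr|
\]
is subharmonic in the strip $|\Re t|\le1$ and tends to zero at infinity.

Let $t=\pm1+iu$ and $\gamma=\beta_B\pm\xi$. Bound each term in the numerator
of Weyl's formula by the largest one, and apply \eqref{verma} to the
decreasing rearrangement of $\gamma$. This gives
\[
 U(t)=O(1)\,e^{-u^2}\mathcal Z(\gamma)e^{\mp v\cdot\xi}\prod_{j<j'}
 \frac{|\gamma_j-\gamma_{j'}|}
 {|\gamma_j-\gamma_{j'}|+\dist{\theta_j-\theta_{j'}+u(\xi_j-\xi_{j'})}} .
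\]
By Lemma~\ref{derivs}(a) with $t=2$, we have
$\mathcal Z(\gamma)e^{\mp v\cdot\xi}=O(\mathcal Z(\beta_B))$. Since
$1\le|\gamma_j-\gamma_{j'}|=O(\omega)$, each factor in the product is
$O(1+|u|)\min\{1,\omega/\dist{\theta_j-\theta_{j'}}\}$. The maximum principle
now gives the required bound on $U(0)$.
\end{proof}

Applying the branching rule and Lemma~\ref{block} to one block at a time, we
obtain the following.

\begin{cor}\label{branch}
Let $B_1,\dots,B_g\subseteq[n]$ be disjoint blocks of bounded size, with total
size $b\le c_0n$, and let $S$ be the complement of their union. Then
\[
 \frac{\varphi(\beta+i\theta)}{\varphi(\beta)}
 =\sum_\nu a_\nu\,\frac{\varphi_\nu((\beta+i\theta)_S)}{\varphi_\nu(\beta_S)},
\]
where $\nu$ ranges over $b$-descendants, the $a_\nu$ do not depend on
$\theta_S$, and
\[
 \sum_\nu|a_\nu|\le e^{O(g)}\prod_{h=1}^g\prod_{\{j,j'\}\subseteq B_h}
 \min\Bigl\{1,\frac{\omega}{\dist{\theta_j-\theta_{j'}}}\Bigr\}.
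\]
\end{cor}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

Define
\[
 F(\theta):=\frac{\varphi(\beta+i\theta)}{\varphi(\beta)}\,
 e^{-i\mu\cdot\theta/\sigma},\qquad I_0:=(2\pi)^{n/2}e^{\Phi(R)}=e^{O(n)} .
\]
By Cauchy's theorem,
$K_{\lambda\mu}=s_\lambda(x)x^{-\mu}(2\pi\sigma)^{-n}\int_{\T^n}F$. So we must
prove that
\begin{equation}\label{goal}
 \int_{\T^n}F(\theta)\,d\theta=\bigl(1+O(n^{-p})\bigr)\,\sigma\sqrt{2\pi n}\,I_0 .
\end{equation}
The function $F$ is invariant under $\theta\mapsto\theta+t\One$. Put
$m_1:=\lceil n\rho_0/D\rceil$, and note that $m_1\le2n\rho_0/D=o(n)$. We call
$\theta$ \emph{concentrated} if all but at most $m_1$ of its components lie
within $\rho_0/4$ of some point of $\T$.

\subsection{The integral of the absolute value}

\begin{lemma}\label{abs}
For any fixed $A>0$, the integral of $|F|$ over the points that are not
concentrated is $O(n^{-A})\sigma I_0$. The integral of $|F|$ over $\T^n$ is at
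most $e^{O(n)}\sigma I_0$.
\end{lemma}
\begin{proof}
Since $\omega/\rho_1=O(D^{-\eps/2})$, we can fix $k\ge2$ with
$\rho_1(\omega/\rho_1)^k=O(n^{-A-3})$. Choose a constant $c_1>0$ that is small
in terms of $k$, and then an integer $q$ that is large in terms of $c_1$. Let
$m_0\in[c_1n,2c_1n]$ be a multiple of $q$. When integrating, we may set any
one component $\theta_a$ to zero and multiply by $2\pi\sigma$. Write
$d_j=\dist{\theta_j-\theta_a}$.

\emph{Case 1: for every $a$, at least $m_0$ indices have $d_j>\rho_1$.}
Choose $a$ and the least $t$ such that some set $N$ of $m_0$ indices has
$d_j\le t$. Almost everywhere $t>0$. An arc of length less than $t$ contains
fewer than $m_0$ components, so fewer than $5m_0$ indices have $d_j\le2t$. Let
$J$ consist of the $m_0$ indices with the largest $d_j$. Then
$d_j>\max\{2t,\rho_1\}$ for $j\in J$.

Divide $N\cup J$ into blocks with $q$ indices from each set.
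Corollary~\ref{branch} gives $|F|\le e^{O(n)}\prod_{j\in J}(\omega/d_j)^q$.
For given $\theta_J$, the other components range over a set of volume at most
$\prod_{j\in J}(2d_j)^{(n-1-m_0)/m_0}$. The exponent here is at most $1/c_1$.
Integrating, and summing over $a$ and $J$, we find that this case contributes
at most
\[
 e^{O(n)}\sigma\,\rho_1^{n-1}(\omega/\rho_1)^{qm_0}\le e^{O(n)}\sigma D^{-n},
\]
which is negligible.

\emph{Case 2: for some $a$, fewer than $m_0$ indices have $d_j>\rho_1$.}
Let $J=\{j:d_j>2\rho_1\}$, $m=|J|$ and $S=[n]\setminus J$. Represent
$\theta_S$ by real numbers within $2\rho_1$ of $\theta_a$. Put
$y=\theta_S-t\One$, where $t$ is any number with $|\One\cdot y|\le\sqrt n$.
Such $t$ fill an interval of length at least $2/\sqrt n$. So we may integrate
over $y\in\R^S$ instead of $\theta_{S\setminus\{a\}}$, at the cost of a factor
$O(\sqrt n)$. Let $Q=\{j\in S:|y_j|>\rho_0/4\}$ and $u=|Q|$. If $\theta$ is
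not concentrated, then $m+u>m_1$.

Among the indices with $d_j\le\rho_1$, let $P$ consist of the $km$ with the
smallest $|y_j|$. Form blocks, each with one index from $J$ and $k$ from $P$,
and put $b=(k+1)m$. In Corollary~\ref{branch} we then have
$\sum_\nu|a_\nu|\le e^{O(m)}\prod_{j\in J}(\omega/d_j)^k$.

Let $y'$ be the restriction of $y$ to $S'=S\setminus P$. By Taylor's theorem
and Lemma~\ref{derivs}(a),
\[
 \Re\bigl(f_\nu(\beta_{S'}+iy')-f_\nu(\beta_{S'})\bigr)
 =-\tfrac12y'{}\trans\nabla^2f_\nu(\beta_{S'})y'
 +O\Bigl(D^{-1}\sum_jy_j^4\Bigr).
\]
Replacing $f_\nu$ by $f$ in the quadratic form costs $O(b/n)|y|^2$, by
Lemma~\ref{derivs}(b). So does replacing $y'$ by $y$, because
$\sum_{j\in P}y_j^2=O(b/n)|y|^2$ and the off-diagonal entries are $O(1/n)$.
Since $\norm y_\infty=O(\rho_1)$, the quartic term is at most
$O(\rho_0^2/D)|y|^2+o(1)\sum_{j\in Q}y_j^2$. By \eqref{hess}, the whole
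expression is therefore at most
\[
 1-\tfrac12y\trans(I+E)y+\eta|y|^2+\tfrac14\sum_{j\in Q}y_j^2
 -\tfrac1{100}u\rho_0^2,
\]
where $\eta=O(b/n+\rho_0^2/D)$. Our choice of $c_1$ ensures that
$\eta\le\frac1{10}$.

This bound does not depend on $\nu$ or $P$. Write its quadratic part as
$-\frac12y\trans My$, and extend $M$ by an identity block on $J$. The
eigenvalues of $M$ are at least $\frac14$, and $M-(I+E)$ has trace norm
$O(m+\eta n+u)$. By \eqref{Phi2}, the integral of the exponential of our bound
over $\R^S$ is at most
\[
 I_0\exp\bigl(O(m+u+n\rho_0^2/D)-\tfrac1{100}u\rho_0^2\bigr).
\]
Integrating each $\theta_j$ with $j\in J$ gives a factor $O(n^{-A-3})$. There
are at most $n^{1+m+u}$ choices of $a,J,Q$. Hence the pair $(m,u)$ contributes
at most
\[
 \sigma I_0\,n^{3/2}\,e^{O(m_1\rho_0)}\,n^{-(A+3/2)(m+u)} .
\]
Since $e^{O(m_1\rho_0)}=n^{o(m_1)}$, summing over $m+u>m_1$ proves the first
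claim. Summing over all pairs proves the second.
\end{proof}

\subsection{Choosing a centre}

We remove the rotational symmetry by inserting a weight of Faddeev--Popov
type. Let $\psi$ be the odd function on $\T$ with $\psi(u)=u$ on
$[0,\rho_0]$, $\psi(u)=2\rho_0-u$ on $[\rho_0,2\rho_0]$, and $\psi(u)=0$ on
$[2\rho_0,\pi\sigma]$. Put
\[
 \Psi(\theta):=\sum_j\psi(\theta_j),\qquad
 \Psi'(\theta):=\sum_j\psi'(\theta_j),\qquad
 J(\theta):=\{j:\dist{\theta_j}>\rho_0\},
\]
and define
\[
 \varpi(\theta):=\begin{cases}
 (2\pi n)^{-1/2}\,\Psi'(\theta)\,e^{-\Psi(\theta)^2/2n},
   &\text{if }|J(\theta)|\le m_1;\\
 0,&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{centre}
$\displaystyle\int_{\T^n}F=2\pi\sigma\int_{\T^n}F\varpi+O(n^{-p})\sigma I_0$.
\end{lemma}
\begin{proof}
Let $\bar\varpi(\theta)=\int_\T\varpi(\theta+t\One)\,dt$. By invariance,
$\int F\bar\varpi=2\pi\sigma\int F\varpi$. Any two values of $t$ for which the
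integrand is nonzero are within $2\rho_0$ of each other. So
$\bar\varpi=O(n)$ everywhere.

Suppose that $\theta$ is concentrated, about~0 say. For $|t|\le\rho_0/2$ we
have $|J(\theta+t\One)|\le m_1$, and $\Psi(\theta+t\One)$ increases from below
$-n\rho_0/5$ to above $n\rho_0/5$. Substituting $\Psi$ for $t$ turns this part
of the integral into that of a Gaussian density. For any other $t$ with
nonzero integrand, at least $n-2m_1$ of the terms $\psi(\theta_j+t)$ have a
common sign and size at least $\rho_0/4$. Then $|\Psi|\ge n\rho_0/5$. Hence
$\bar\varpi(\theta)=1+O(e^{-n\rho_0^2/60})$, and the result follows from
Lemma~\ref{abs}.
\end{proof}

\subsection{Integrating with cancellation}

Split $\int F\varpi$ according to the set $J=J(\theta)$. For $J=\emptyset$ we
have $\Psi=\One\cdot\theta$ and $\Psi'=n$. The function \eqref{gmain}
satisfies the hypotheses of Lemma~\ref{cube}, by Lemma~\ref{derivs} and
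\eqref{hess}. So this part equals $(1+O(n^{-p}))\sqrt{n/2\pi}\,I_0$. In view
of Lemma~\ref{centre}, the next lemma completes the proof of \eqref{goal} and
of Theorem~\ref{main}.

\begin{lemma}\label{outliers}
The parts with $1\le|J|\le m_1$ contribute $O(n^{-p})\sqrt n\,I_0$ to
$\int F\varpi$.
\end{lemma}
\begin{proof}
Fix $k\ge2$ with $\rho_1(\omega/\rho_1)^k=O(n^{-p-3})$. Fix $J$ and
$\theta_J$, which determine $\Psi'=O(n)$. Let
$J_1=\{j\in J:\dist{\theta_j}\le\rho_1\}$ and $J_2=J\setminus J_1$, and write
$v=\theta_{J_1}\in[-\rho_1,\rho_1]^{J_1}$. Choose a set
$P\subseteq[n]\setminus J$ of size $k|J_2|$, and fix $\theta_P$ as well. The
number of fixed variables is
\[
 b=|J|+|P|=O(|J|)=O(n\rho_0/D).
\]
The other variables form a vector $y\in[-\rho_0,\rho_0]^{n-b}$.

Apply Corollary~\ref{branch} to blocks with one index from $J_2$ and $k$ from
$P$. Then
\[
 \sum_\nu|a_\nu|\le e^{O(|J_2|)}\prod_{j\in J_2}(\omega/\dist{\theta_j})^k .
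\]
The remaining set $S$ indexes $(y,v)$. For each $\nu$ we must integrate
$e^{G(y)}$ over the cube, where
\[
 G(y)=f_\nu\bigl(\beta_S+i(y,v)\bigr)-f_\nu(\beta_S)
 -i\mu_S\cdot(y,v)/\sigma-\tfrac1{2n}(\One\cdot y+c)^2
\]
and $c=\sum_{j\in J\cup P}\psi(\theta_j)=O(b\rho_0)$. Since $b=o(n)$, Taylor's
theorem, Lemma~\ref{derivs} and \eqref{hess} give
$\Re G(0)\le-\frac13|v|^2$.

Put $g(y)=G(y)-G(0)+\frac12|y|^2$. We compare its derivatives at~0 with those
of \eqref{gmain}. Consider a derivative of order $t$ in $d$ distinct
components of $y$. Replacing $f_\nu$ by $f$ changes it by
$O(bD^{1-t/2}n^{-d})$, by Lemma~\ref{derivs}(b). Setting $v=0$ changes it by
\[
 O\bigl(|J_1|\rho_1D^{1-(t+1)/2}n^{-d}\bigr)=O(bD^{1-t/2}n^{-d}),
\]
by Lemma~\ref{derivs}(a). The constant $c$ affects only the case $t=1$, where
it contributes $O(b\rho_0/n)$. It follows that
\[
 \norm{g_1}=O(\rho_0D^{-1/2}),\qquad\norm{g_2}=O(D^{-\eps}).
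\]
With Lemma~\ref{derivs}(a,c), this shows that Lemma~\ref{cube} applies to $g$.

Regard $g$ as a function of $n$ variables. The coefficients of $R_t$ that
involve a fixed index have absolute sum $O(b\norm{R_t})$. Together with the
comparison above, this gives $|g_t-R_t|_1=O(bD^{1-t/2})$ for $1\le t\le\ell$.
By Lemma~\ref{compare}, $\Phi(g)=\Phi(R)+O(b\rho_0)$. Hence, uniformly in
$\nu$,
\[
 \Bigl|\int e^{G(y)}\,dy\Bigr|\le I_0\,e^{-|v|^2/3}\,n^{o(|J|)} .
\]

It remains to sum over $\nu$ and integrate over the fixed variables. The
variables $\theta_P$ give $(2\rho_0)^{|P|}=n^{o(|J|)}$. Each index in $J_1$
gives $O(e^{-\rho_0^2/3})$, and each index in $J_2$ gives $O(n^{-p-3})$. There
are at most $(2n)^m$ choices of $J_1,J_2$ with $|J|=m$. So the total is
$O(\sqrt n\,I_0)\sum_{m\ge1}n^{-(p+1)m}$.
\end{proof}

\section{The leading correction}\label{s:closed}

\begin{proof}[Proof of Theorem~\ref{closed}]
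The matrix $\nabla^2f(\beta)$ is the covariance matrix of $W/\sigma$. Its
kernel is spanned by $\One$, and the product of its other eigenvalues is
$\det(I+E)$. Hence $\det\varSigma=n^{-1}\sigma^{2(n-1)}\det(I+E)$.

Replacing $\beta$ by 0 changes $R_t$ by $O(D^{1-t/2-\eps})$ in norm, by
Lemma~\ref{derivs}(a). So, by Theorem~\ref{main}, \eqref{Phi1} and
Lemma~\ref{wick}, it suffices to show that for $\beta=0$
\[
 \E R_4(Y)+\tfrac12\kappa_2(R_3(Y))=\Xi+O(1/D).
\]

Write $m_j$ for the $j$-th central moment of the spectrum of a matrix. The
limits of $c_3$ and $c_4$ are known \cite{IZ,Collins,ZZ} to be
$\frac13m_3(A)m_3(Z)$ and
\[
 \tfrac14\bigl(m_4(A)-2m_2(A)^2\bigr)m_4(Z)
 +\tfrac14\bigl(3m_2(A)^2-2m_4(A)\bigr)m_2(Z)^2 .
\]
Let $u$ and $v$ be the differences of the values of $m_4$ and of $m_2^2$,
respectively, between $\diag(\lambda_j+n-j)$ and $\diag(n-j)$. Then
$\Delta_4=u-3v$. Put $p_t=\sum_j(y_j-\bar y)^t$, where $\bar y$ is the mean of
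the $y_j$. By \eqref{fexp}, up to negligible errors in the coefficients,
\[
 R_3=-\frac{i\Delta_3}{3n^2\sigma^3}\,p_3,\qquad
 R_4=\frac{u-2v}{4n^3\sigma^4}\,p_4+\frac{3v-2u}{4n^4\sigma^4}\,p_2^2 .
\]
For Gaussian $y$ we have $\E p_4=3n+O(1)$, $\E p_2^2=n^2-1$ and
$\kappa_2(p_3)=6n+O(1)$. Also $n\sigma^2=\Delta_2(1+O(n^{-2}))$. Therefore
\[
 \E R_4(Y)=\frac{u-3v}{4\Delta_2^2}+O(1/D),\qquad
 \tfrac12\kappa_2(R_3(Y))=-\frac{\Delta_3^2}{3\Delta_2^3}+O(1/D).\qedhere
\]
\end{proof}

\section{Plethysm coefficients}\label{s:pleth}

Permutation matrices act on the weight space $V$ of weight $\mu=(m^n)$ in
$V_\lambda$. The coefficient $\langle s_\alpha[h_m],s_\lambda\rangle$ is the
multiplicity in $V$ of the irreducible $S_n$-module indexed by $\alpha$
\cite{Gay}. Indeed, the weight $\mu$ part of the Cauchy decomposition of
$\Sym(\C^n\otimes U)$ is $(\Sym^mU)^{\otimes n}$, to which Schur--Weyl duality
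applies. Character values are bounded by $f^\alpha$, so Theorem~\ref{pleth}
follows from the next lemma.

\begin{lemma}
Under the assumptions of Theorem~\ref{pleth},
\[
 \sum_{w\in S_n,\;w\ne1}|\Tr(w|_V)|=O(n^{-p})\,K_{\lambda\mu}.
\]
\end{lemma}
\begin{proof}
Our normalisation $\lambda_n=0$ only changes signs of traces. Here $\beta=0$
and $\omega=1$. Put $\pi_\lambda:=K_{\lambda\mu}/\dim V_\lambda$.

Let $\nu$ be a $b$-descendant with $1\le b\le c_0n$, and put
$\pi_\nu:=K_{\nu,(m^{n-b})}/\dim V_\nu$. We claim that
\begin{equation}\label{pinu}
 \pi_\nu\le\sigma^bn^{o(b)}\pi_\lambda .
\end{equation}
We may assume that $|\nu|=m(n-b)$. As $b\le\delta n/4$, interlacing shows that
$\nu$ satisfies Assumptions~\ref{ass} with $\delta/2$ in place of $\delta$.
Apply Theorem~\ref{main} with this parameter to both partitions. By
Lemma~\ref{derivs}(b), the two values of $\sigma$ agree to within a factor
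$1+O(b/n)$, and the two polynomials $R$ satisfy the hypotheses of
Lemma~\ref{compare}. This proves~\eqref{pinu}.

The trace of $w$ on $V$ is the average, over diagonal unitary matrices $t$, of
$t^{-\mu}$ times the character of $V_\lambda$ at $wt$. Write the eigenvalues
of $wt$ as $e^{i\theta_j/\sigma}$. Fixed points of $w$ give independent
uniform angles in $\T$. A cycle of length $h\ge2$ gives $h$ equally spaced
angles, which contain $\lfloor h/2\rfloor$ disjoint pairs at distance at least
$2\pi\sigma/3$. If $w$ moves $s$ points, we obtain $g\ge s/3$ such pairs, and
at most $g$ moved angles are left over.

Let $k$ be a large constant, and first suppose that $s\le c_0n/(k+3)$. Form a
block from each pair and $k$ fixed points, and make each leftover angle a
block by itself. The total size is $b\le(k+3)g$. Apply Corollary~\ref{branch}
and average over the other fixed points. This extracts a Kostka number, and
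gives
\[
 \frac{|\Tr(w|_V)|}{\dim V_\lambda}\le\max_\nu\pi_\nu\cdot\E\sum_\nu|a_\nu| .
\]
In a block, each of the $k$ free angles is at distance $\Omega(\sigma)$ from
one member of the pair. This gives a factor $O(\sigma^{-k})$. The mean square
of $\min\{1,1/\dist\theta\}$ is $O(1/\sigma)$. So, by the Cauchy--Schwarz
inequality, averaging over each free angle after the first two gives a further
factor $O(1/\sigma)$. With \eqref{pinu}, we obtain
\[
 |\Tr(w|_V)|\le\bigl(\sigma^{2-2k}\sigma^{k+3}n^{o(1)}\bigr)^gK_{\lambda\mu}.
\]
At most $n^s$ permutations move $s$ points, and
$\sigma=\Omega(n^{\delta/2})$. For large $k$, these permutations therefore
contribute $O(n^{-p})K_{\lambda\mu}$.

For the remaining $w$, let $q$ be a large constant. Select $g'$ of the pairs,
where $g'$ is a multiple of $q$, $2g'\le c_0n$, and $g'\ge cn$ for a constant
$c>0$ independent of $q$. Group them into blocks of $q$ pairs. Each angle in a
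block is at distance $\Omega(\sigma)$ from at least $q$ others in that block.
Corollary~\ref{branch} then gives
$|\Tr(w|_V)|\le e^{O(n)}\sigma^{-qg'}\dim V_\lambda$. By Theorem~\ref{main},
$\pi_\lambda\ge e^{-O(n)}\sigma^{-n}$, and also $n!\le\sigma^{3n/\delta}$. For
large $q$, the total over these $w$ is at most $e^{-n}K_{\lambda\mu}$.
\end{proof}

\end{document}
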